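\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rs}{R_{\mathrm{scal}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[The second coefficient of the Szeg\H{o} kernel]
{An elementary calculation of the second coefficient of the Szeg\H{o} kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the formula of Hsiao and Shen for the second
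coefficient of the Boutet de Monvel--Sj\"ostrand expansion. The coefficient is
read off from one absolutely convergent integral by Cauchy's formula, without
stationary phase.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main result}

The Szeg\H{o} projection of a compact CR manifold $X$ is the orthogonal
projection $\Pi$ of $L^2(X)$ onto the kernel of $\ddbar_b$. In the strongly
pseudoconvex case, the singularity of its distribution kernel $\Pi(x,y)$ was
found by Boutet de Monvel and Sj\"ostrand \cite{BS}; see also \cite{Hs,HM}. We
state their theorem for the volume form of the Levi metric. The contact form
$\omega_0$, the Reeb vector field $T$ and the remaining notation are explained
in Section~\ref{s:prelim}.

\begin{theorem}[Boutet de Monvel--Sj\"ostrand]\label{t:BS}
Let $X$ be a compact orientable strongly pseudoconvex CR manifold of dimension
$2n+1\geq3$ on which $\ddbar_b$ has closed range in $L^2$. Then $\Pi(x,y)$ is
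smooth off the diagonal, and on every coordinate patch $D$,
\begin{equation}\label{e:BS}
\Pi(x,y)\equiv\int_0^\infty e^{it\phi(x,y)}a(x,y,t)\,dt
\mod\C^\infty(D\times D).
\end{equation}
Here $a\sim\sum_{j\geq0}a_j(x,y)t^{n-j}$ belongs to
$S^n_{\rm cl}(D\times D\times\mathbb R_+)$, $a_0(x,x)=\frac1{2\pi^{n+1}}$, and
\begin{equation}\label{e:phase}
\begin{split}
&\phi\in\C^\infty(D\times D),\qquad \Im\phi\geq0,\qquad
\phi(x,y)=0\iff x=y,\\
&d_x\phi(x,x)=-d_y\phi(x,x)=-\omega_0(x).
\end{split}
\end{equation}
\end{theorem}

On circle bundles this theorem yields the Bergman kernel expansion of Catlin
\cite{Ca} and Zelditch \cite{Ze}, whose second coefficient is a multiple of the
scalar curvature (see Lu \cite{Lu}). For $n=1$, pseudohermitian invariants in
the Szeg\H{o} kernel were studied by Hirachi \cite{Hi}. Hsiao and Shen
\cite[Theorem 1.2]{HS} determined $a_1$ in general. The purpose of this paper is
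to give a simpler proof of their result, which reads as follows. Throughout,
$T$ acts on functions of $(x,y)$ in the variable $x$.

\begin{theorem}[Hsiao--Shen]\label{t:main}
Let $X$, $D$ and $\phi$ be as in Theorem~\ref{t:BS}. Let $\hat\phi$ satisfy
\eqref{e:phase}, be equivalent to $\phi$ in the sense of Melin--Sj\"ostrand, and
have $(T^2\hat\phi)(x,x)=0$ for all $x\in D$. Then there is
$A\in S^n_{\rm cl}(D\times D\times\mathbb R_+)$ such that
\[
\Pi(x,y)\equiv\int_0^\infty e^{it\hat\phi(x,y)}A(x,y,t)\,dt
\mod\C^\infty(D\times D),
\]
$TA_0=0$ in a neighborhood of the diagonal, and
\[
A_0(x,x)=\frac1{2\pi^{n+1}},\qquad
A_1(x,x)=\frac{\Rs(x)}{4\pi^{n+1}},\qquad x\in D,
\]
where $\Rs$ is the Tanaka--Webster scalar curvature. If
$T=-\pr/\pr x_{2n+1}$ on $D$, we can take $TA_0=0$ on all of $D\times D$.
\end{theorem}

The last sentence describes the coordinates in which $TA_0=0$ is obtained in
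\cite{HS}; see also Remark~\ref{r:orbit}. We will deduce Theorem~\ref{t:main}
from an identity in which neither the phase nor the symbol is normalized. No
separate uniqueness statement for $A_1(x,x)$ is then needed.

\begin{theorem}\label{t:identity}
Let $X$ be as in Theorem~\ref{t:BS}. Let $\phi$ and
$a\in S^n_{\rm cl}(D\times D\times\mathbb R_+)$ be any pair satisfying
\eqref{e:BS} and \eqref{e:phase}. Then, on the diagonal,
\begin{equation}\label{e:identity}
a_0=\frac1{2\pi^{n+1}},\qquad
a_1+in\,Ta_0=\frac{\Rs+in(n+1)\,T^2\phi}{4\pi^{n+1}}.
\end{equation}
\end{theorem}

The proof in \cite{HS} inserts \eqref{e:BS} into $\Pi=\Pi^2$. It uses almost
analytic extensions, the complex stationary phase theorem of Melin--Sj\"ostrand,
the second term of H\"ormander's stationary phase expansion, an induction over
the Taylor coefficients of $a_0$, and two lemmas comparing symbols. Chang,
Herrmann and Hsiao \cite{CHH} extended that calculation to other volume forms.
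For Sasakian manifolds, where the torsion vanishes, Palmieri and Shen \cite{PS}
identify all the coefficients with those of the Bergman kernel expansion.

Our proof uses none of these tools. It rests on two observations. First, up to
the logarithmic term, $\Pi$ is a constant multiple of $\zeta^{-n-1}$ for a
single smooth function $\zeta$, and differentiating this relation shows that
$\zeta$ is nearly CR. This treats the phase and the symbol together. Second,
$\Pi(\cdot,p)$ is orthogonal to the CR functions that vanish at $p$, and for
such functions the pairing is an ordinary convergent integral. We apply this to
one nearly CR function concentrated at $p$. Rotation symmetry removes every
unknown Taylor coefficient of $\zeta$ except the one we want, and Cauchy's
formula evaluates what is left.

Several of the ideas are borrowed. Concentrated test functions go back to the
peak sections of Tian \cite{Ti}, and Bergman kernel coefficients are derived
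from the reproducing property in \cite{Ch,HKSX}. Comparing a reproducing kernel
with a negative power of a defining function is an idea of Fefferman \cite{Fe}.
Our coordinates are a version of Bochner's \cite{Bo}, with the weights of Chern
and Moser \cite{CM}. As in \cite{HS}, we express the curvature through a quartic
term of a defining function, and we arrange $TA_0=0$ by Malgrange's theorem.

\section{Preliminaries}\label{s:prelim}

\subsection{CR manifolds and pseudohermitian geometry}

Let $(X,T^{1,0}X)$ be as in Theorem~\ref{t:BS}. We fix a real one form
$\omega_0$ that annihilates $T^{1,0}X$ and for which the Levi form
$-\frac1{2i}d\omega_0(u,\ol v)$ is positive definite on $T^{1,0}X$. Put
$\theta:=-\omega_0$. The Reeb vector field and the volume form of the Levi
metric are given by
\[
\theta(T)=1,\qquad d\theta(T,\cdot)=0,\qquad
dV=\frac1{2^nn!}\,\theta\wedge(d\theta)^n.
\]
The closed range assumption gives
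\begin{equation}\label{e:closed}
\|u-\Pi u\|_{L^2}\leq C\|\ddbar_bu\|_{L^2},\qquad u\in\C^\infty(X).
\end{equation}
It also implies that $X$ is locally CR diffeomorphic to a real hypersurface of
$\mathbb C^{n+1}$ \cite{BdM,Ko}.

Let $L_1,\dots,L_n$ be a local frame of $T^{1,0}X$. Let
$\theta^1,\dots,\theta^n$ be the dual forms that annihilate $T$ and $T^{0,1}X$,
and write $d\theta(L_j,\ol L_k)=ig_{j\bar k}$. We denote by
$\varpi:=\sum_j\theta^j(\nabla L_j)$ the trace of the connection form of the
Tanaka--Webster connection $\nabla$. This connection preserves $g$, and for
$V=T$ or $V=\ol L_k$ the field $\nabla_VL_j$ is the $T^{1,0}X$ component of
$[V,L_j]$ (see \cite{Ta}). Hence
\begin{equation}\label{e:conn}
\varpi+\ol\varpi=d\log\det g,\qquad
\varpi(V)=-\sum_jd\theta^j(V,L_j)\quad\text{for }V=T,\ \ol L_k.
\end{equation}
The Ricci tensor is $d\varpi(L_j,\ol L_k)$ (see \cite[Section 2]{Le}), so that
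\begin{equation}\label{e:scal}
\Rs=\sum_{j,k}g^{\bar kj}\,d\varpi(L_j,\ol L_k).
\end{equation}

\subsection{Some background on oscillatory integrals}

The class $S^n_{\rm cl}(D\times D\times\mathbb R_+)$ consists of the symbols of
order $n$ and type $(1,0)$ that have an expansion
$a\sim\sum_{j\geq0}a_jt^{n-j}$ with $a_j\in\C^\infty(D\times D)$. Of the
equivalence of two phases \cite[p.~172]{MS} we use only its basic property: an
integral of the form \eqref{e:BS} with one phase can be rewritten, modulo a
smooth kernel, with the other phase and another symbol in $S^n_{\rm cl}$.

Let $\phi$ and $a$ satisfy \eqref{e:BS} and \eqref{e:phase}, and put
$\psi:=-i\phi$. Integration term by term, using
$\int_0^\infty e^{-t\psi}t^m\,dt=m!\,\psi^{-m-1}$ for $m\geq0$, gives the usual
form of the kernel \cite[Corollary 1.7]{BS}: there are
$F,G\in\C^\infty(D\times D)$ such that, for $x\neq y$,
\begin{equation}\label{e:FG}
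\Pi=F\psi^{-n-1}+G\log\psi,\qquad
F=n!\,a_0+(n-1)!\,a_1\psi+O(|\psi|^2).
\end{equation}

Since $d_y\phi\neq0$ on the diagonal, $\Pi$ is continuous on $\C^\infty(X)$.
Moreover, for $p\in D$ and $u\in\C^\infty_c(D)$,
\begin{equation}\label{e:pair}
(\Pi u)(p)=\int_{D\setminus\{p\}}u(x)\,\ol{\Pi(x,p)}\,dV(x)
\qquad\text{if }u\,|\phi(\cdot,p)|^{-n-1}\in L^1.
\end{equation}
Indeed, the oscillatory integral is the limit of
$\int_0^\infty e^{it\phi-\delta t}a\,dt$ as $\delta\downarrow0$. These functions
are $O(|\phi|^{-n-1})$ uniformly in $\delta$, as one sees by splitting the
integral at $t=1/|\phi|$ and integrating by parts $n+2$ times on the unbounded
piece. Thus \eqref{e:pair} follows from $\Pi^*=\Pi$ and dominated convergence.

Finally, we need the Malgrange division theorem \cite[Theorem 7.5.6]{Ho} for a
simple zero. Let $\varphi(\sigma,\xi)$ be a smooth complex function near
$0\in\mathbb R\times\mathbb R^N$ with $\varphi(0)=0$ and
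$\pr_\sigma\varphi(0)\neq0$. Then every smooth function can be written near $0$
as $c(\sigma,\xi)\varphi(\sigma,\xi)+e(\xi)$ with $c$ and $e$ smooth.

\section{The calculation of the second coefficient}

In Sections~\ref{s:coord}--\ref{s:test} we fix a point $p\in D$ and a pair
$\phi$, $a$ as in Theorem~\ref{t:identity}.

\subsection{Local coordinates and the scalar curvature}\label{s:coord}

We identify a neighborhood of $p$ with a hypersurface of $\mathbb C^{n+1}$, with
$p=0$. For coordinates $(z,w)\in\mathbb C^n\times\mathbb C$, give weight $1$ to
$z_j,\ol z_j$ and weight $2$ to $w,\ol w$. The symbol $O_m$ stands for a smooth
function whose Taylor series at $0$ has only terms of weight at least $m$.

\begin{lemma}\label{l:normal}
There are holomorphic coordinates $(z,w)$ centered at $p$ and a defining
function $r$ with $\theta=-i\pr r|_X$ such that
\begin{equation}\label{e:r}
r=|z|^2-w-\ol w+P+\ol w\,q+w\,\ol q+O_5,
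\end{equation}
where $P$ is a real polynomial of bidegree $(2,2)$ in $(z,\ol z)$ and $q$ is a
holomorphic quadratic form in $z$.
\end{lemma}

\begin{proof}
For any defining function $r$, the form $-i\pr r|_X$ is a nowhere vanishing real
multiple of $\theta$. Multiplying $r$ by a function, we get
$\theta=-i\pr r|_X$ and $d\theta=i\pr\ddbar r|_X$. The complex Hessian of $r$ at
$0$ is then positive on $T^{1,0}_pX$. So we can choose linear coordinates in
which $\pr r(0)=-dw$ and this Hessian is $|z|^2+\kappa|w|^2$. Replacing $r$ by
$r-\kappa r^2/2$ makes $\kappa=0$ and does not change $\pr r|_X$.

Now take as new coordinates $w$ and $z_j$ the holomorphic parts of the fourth
order Taylor polynomials of $-r$ and of $\pr r/\pr\ol z_j$. This change is
tangent to the identity. It therefore preserves the complex Hessian at $0$, and
it preserves the holomorphic parts of the Taylor series of $r$ and
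$\pr r/\pr\ol z_j$ as formal functions.

In the new coordinates, write each monomial of weight at most $4$ in $r$ as a
holomorphic factor times an antiholomorphic factor. By construction and because
$r$ is real, the terms in which one factor has weight at most $1$ add up to
$|z|^2-w-\ol w$. In the other terms both factors have weight $2$, and $w\ol w$
does not occur.
\end{proof}

On $X$ we use the coordinates $z$ and $s:=-\Im w$, where $s$ has weight $2$. Put
\[
w_0:=\tfrac12|z|^2-is,\qquad \varrho:=|w_0|^{1/2},\qquad
\Delta:=\sum_j\pr_{z_j}\pr_{\ol z_j},\qquad q_j:=\pr_{z_j}q.
\]
A smooth function on $X$ is $O_m$ exactly when it is $O(\varrho^m)$. Solving
$r=0$ for $\Re w$ gives
\begin{equation}\label{e:w}
w=w_0+h+O_5\quad\text{on }X,\qquad h:=\tfrac12P+\Re(\ol w_0q).
\end{equation}
We take the frame $L_j:=\pr_{z_j}-(r_{z_j}/r_w)\pr_w$. Since
\begin{equation}\label{e:dr}
r_{z_j}=\ol z_j+O_3,\qquad r_w=-1+\ol q+O_3,
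\end{equation}
we have $L_jw=\ol z_j+O_3$, and $L_j$, $\ol L_j$ map $O_m$ to $O_{m-1}$. We
write $dz$ for Lebesgue measure on $\mathbb C^n$.

\begin{lemma}\label{l:geom}
In these coordinates,
\begin{gather}
dV=(1+\Delta P+3\Re q+O_3)\,dz\,ds,\label{e:vol}\\
Tz_j(p)=0,\qquad Tw(p)=-i,\qquad T^2w(p)=0,\label{e:T}\\
\Rs(p)=-\Delta^2P.\label{e:R}
\end{gather}
\end{lemma}

\begin{proof}
From $d\theta=i\pr\ddbar r|_X$ and \eqref{e:r} we get, for every vector field
$V$ on $X$,
\begin{equation}\label{e:dtheta}
-i\,d\theta(V,\ol L_k)
=\sum_j\bigl(\delta_{jk}+P_{z_j\ol z_k}+q_jz_k+O_3\bigr)Vz_j
+(\ol{q_k}+O_2)\,Vw.
\end{equation}
With $V=L_j$ this gives
$g_{j\bar k}=\delta_{jk}+P_{z_j\ol z_k}+q_jz_k+\ol z_j\ol{q_k}+O_3$, and so
\[
\det g=1+\Delta P+4\Re q+O_3.
\]
By \eqref{e:w} and \eqref{e:dr},
$\theta(\pr_s)=-ir_w\,\pr_sw=1-\Re q+O_3$. Since
$dV=\theta(\pr_s)\det g\,dz\,ds$, we obtain \eqref{e:vol}.

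Put $\tau_j:=Tz_j$. The equation $\theta(T)=1$ reads
$r_wTw+\sum_jr_{z_j}\tau_j=i$, so $Tw=-i+O_1$. Then \eqref{e:dtheta} with $V=T$
gives
\[
\tau_k=i\ol{q_k}+O_2.
\]
Inserting this in $\theta(T)=1$, we find $Tw=-i+i\ol q+O_3$. This proves
\eqref{e:T}.

We have $\theta^j=dz_j-\tau_j\theta$, so
$-d\theta^j=d\tau_j\wedge\theta+\tau_j\,d\theta$. By \eqref{e:conn},
\begin{gather*}
\varpi(T)=-\sum_jL_j\tau_j=O_1,\qquad
\varpi(\ol L_k)=-i\sum_j\tau_jg_{j\bar k}=\ol{q_k}+O_2,\\
\varpi(L_k)=L_k\log\det g-q_k+O_2.
\end{gather*}
In particular $\varpi$ vanishes at $p$, and \eqref{e:scal} becomes
\[
\Rs(p)=\sum_k\bigl(L_k\varpi(\ol L_k)-\ol L_k\varpi(L_k)\bigr)(p)
=-\sum_k(\ol L_kL_k\log\det g)(p)=-\Delta^2P.\qedhere
\]
\end{proof}

\subsection{A root of the Szeg\H{o} kernel}

Let $\gamma$ be the integral curve of $T$ with $\gamma(0)=p$. Then
$\psi(\gamma(\sigma),p)=-i\sigma+O(\sigma^2)$, and \eqref{e:FG} gives
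\[
n!\,a_0(p,p)=\lim_{\sigma\to0}(-i\sigma)^{n+1}\Pi(\gamma(\sigma),p).
\]
So $a_0(p,p)$ does not depend on the pair $\phi$, $a$, and it equals
$\frac1{2\pi^{n+1}}$ by Theorem~\ref{t:BS}. Put $c_n:=\frac{n!}{2\pi^{n+1}}$.
Since $F=c_n$ on the diagonal, we can define a smooth function $\zeta$ near
$(p,p)$ by
\begin{equation}\label{e:zeta}
\zeta:=\psi\,(F/c_n)^{-1/(n+1)},\qquad\text{so that}\qquad
\Pi=c_n\zeta^{-n-1}+G\log\psi.
\end{equation}

\begin{lemma}\label{l:zeta}
There are constants $b$ and $b_{\alpha m}$ such that
\begin{equation}\label{e:taylor}
\zeta(\cdot,p)=w+bw^2+
\sum_{\substack{\alpha\neq0,\ m\geq0\\ 3\leq|\alpha|+2m\leq4}}
b_{\alpha m}z^\alpha w^m+O_5.
\end{equation}
Moreover, $(T^2\zeta)(p,p)=-2b$.
\end{lemma}

\begin{proof}
Off the diagonal, $\Pi(x,y)$ is annihilated by $\ol L_{j,x}$ and by $L_{j,y}$.
Apply these fields to \eqref{e:zeta}. The first derivatives of $G\log\psi$ are
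$O(|\zeta|^{-1})$, so
\begin{equation}\label{e:almost}
\ol L_{j,x}\zeta,\ L_{j,y}\zeta=O(|\zeta|^{n+1})=O(|\zeta|^2).
\end{equation}
On the diagonal we have $\zeta=0$ and $d_x\zeta=-i\theta$, and $-i\theta=dw$ at
$p$. Hence $\zeta(\cdot,p)=O_2$, and \eqref{e:almost} gives
$\ol L_j\zeta(\cdot,p)=O_4$.

By \eqref{e:w}, Taylor series on $X$ can be written uniquely in the variables
$z,\ol z,w$, with the same weights. In these variables $\ol L_j$ acts as
$\pr/\pr\ol z_j$. So no $\ol z_j$ occurs in $\zeta(\cdot,p)$ in weight at most
$4$. This proves \eqref{e:taylor}, except for possible terms $z_jz_k$.

To exclude these, note that $L_{k,x}\zeta$ vanishes on the diagonal and that
$L_{j,x}+L_{j,y}$ is tangent to the diagonal. Thus, on the diagonal,
\[
L_{j,x}L_{k,x}\zeta=-L_{k,x}L_{j,y}\zeta=0,
\]
because $L_{j,y}\zeta=O(|x-y|^2)$ by \eqref{e:almost}. As $L_jL_kw(p)=0$, there
is no term $z_jz_k$. The last assertion follows from \eqref{e:taylor} and
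\eqref{e:T}.
\end{proof}

In particular, $|\phi(\cdot,p)|$ is comparable to $\varrho^2$ near $p$. By
\eqref{e:w} and \eqref{e:taylor},
\[
\zeta(\cdot,p)=w_0\Bigl(1+bw_0+\frac h{w_0}
+\sum b_{\alpha m}z^\alpha w_0^{m-1}+O(\varrho^3)\Bigr).
\]
Raise this to the power $-n-1$, and note that
$w_0^{n+1}\log\psi=O(\varrho^3)$ since $n\geq1$. With \eqref{e:vol} we obtain
\begin{equation}\label{e:kernel}
\ol{\Pi(\cdot,p)}\,dV=\frac{c_n}{\ol w_0^{\,n+1}}
\Bigl(1-(n+1)\Bigl(\ol b\,\ol w_0+\frac h{\ol w_0}\Bigr)
+\Delta P+3\Re q+\ol E+O(\varrho^3)\Bigr)\,dz\,ds.
\end{equation}
Here $E$ is a finite linear combination of functions $z^\alpha w_0^m$ with
$\alpha\neq0$, $m\in\mathbb Z$ and $|\alpha|+2m\in\{1,2\}$. Its coefficients
will play no role.

\subsection{Calculation by the reproducing property}\label{s:test}

\begin{proposition}\label{p:key}
We have $(T^2\zeta)(p,p)=\dfrac{\Rs(p)}{n(n+1)}$.
\end{proposition}

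\begin{proof}
\emph{Step 1: the test function.}
Let $f(\lambda):=\lambda e^{-\sqrt{1+\lambda}}$. This function is holomorphic
near the closed sector $\Sigma:=\{|\arg\lambda|\leq3\pi/4\}\cup\{0\}$, and it
decreases rapidly on $\Sigma$ together with all its derivatives. It vanishes at
$0$ and is positive on $(0,\infty)$. Take $\chi\in\C^\infty_c(D)$ equal to $1$
near $p$, with support so small that $|w-w_0|\leq\frac12|w_0|$ and
\eqref{e:kernel} hold there. On this support, the segment from $w_0$ to $w$ lies
in $\Sigma\cap\{|\lambda|\geq\varrho^2/2\}$. For small $\eps>0$ put
\[
u_\eps:=\chi\,f(w/\eps^2)\in\C^\infty(X),\qquad
v_\eps:=u_\eps-\Pi u_\eps.
\]
Since $\ddbar_bu_\eps=f(w/\eps^2)\,\ddbar_b\chi$, the estimate \eqref{e:closed}
gives $\|v_\eps\|_{L^2}=O(\eps^\infty)$. The continuity of $\Pi$ on
$\C^\infty(X)$ gives $\|v_\eps\|_{\C^1}=O(\eps^{-M})$ for some $M>0$. Averaging
over the coordinate ball of radius $\delta=\eps^{M+3}$ about $p$, we get
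\[
|v_\eps(p)|\leq C\bigl(\delta\|v_\eps\|_{\C^1}
+\delta^{-n-1/2}\|v_\eps\|_{L^2}\bigr)=O(\eps^3).
\]
For fixed $\eps$ we have $u_\eps=O(\varrho^2)$, and the Lebesgue measure of
$\{\varrho<t\}$ is a constant times $t^{2n+2}$. So \eqref{e:pair} applies. As
$u_\eps(p)=0$, it yields
\begin{equation}\label{e:orth}
\int\chi\,f(w/\eps^2)\,\ol{\Pi(\cdot,p)}\,dV=O(\eps^3).
\end{equation}

\emph{Step 2: expansion in $\eps$.}
Put $\mu:=(1+\varrho/\eps)^{-4}$. For $\lambda$ on the segment from $w_0$ to $w$
we have $\eps^{-2k}|f^{(k)}(\lambda/\eps^2)|\leq C_k\varrho^{-2k}\mu$. Taylor's
formula and \eqref{e:w} therefore give, uniformly in $\eps$,
\begin{equation}\label{e:f}
f(w/\eps^2)=f(w_0/\eps^2)+\eps^{-2}h\,f'(w_0/\eps^2)+O(\varrho^3\mu),
\end{equation}
where the first two terms are $O(\mu)$ and $O(\varrho^2\mu)$.

Insert \eqref{e:kernel} and \eqref{e:f} in \eqref{e:orth}. We keep the products
of the first term of \eqref{e:f} with the explicit terms of \eqref{e:kernel},
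and the product of the second term of \eqref{e:f} with the leading term of
\eqref{e:kernel}. The rest of the integrand is $O(\varrho^{1-2n}\mu)$, and its
integral is bounded by
\[
C\int_0^\infty t^2(1+t/\eps)^{-4}\,dt=O(\eps^3).
\]
The terms we keep are integrable on $\mathbb C^n\times\mathbb R$, and dropping
$\chi$ changes their integrals by $O(\eps^\infty)$. The rotations
$z\mapsto e^{i\vartheta}z$ fix $w_0$, while $q$, $\ol q$ and $\ol E$ have mean
zero under them. So all terms containing $q$, $\ol q$ or $\ol E$ integrate to
zero; in particular, $h$ can be replaced by $P/2$. After the substitution
$(z,s)\mapsto(\eps z,\eps^2s)$, equation \eqref{e:orth} becomes
$I_0+\eps^2I_2=O(\eps^3)$, where $I_0=\int f(w_0)\,\ol w_0^{\,-n-1}dz\,ds$ and
\[
I_2=\int_{\mathbb C^n\times\mathbb R}
\Bigl[\Bigl(\Delta P-(n+1)\ol b\,\ol w_0-\frac{(n+1)P}{2\ol w_0}\Bigr)f(w_0)
+\frac P2f'(w_0)\Bigr]\frac{dz\,ds}{\ol w_0^{\,n+1}}.
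\]
Neither $I_0$ nor $I_2$ depends on $\eps$. Hence $I_0=I_2=0$.

\emph{Step 3: evaluation of $I_2$.}
Fix $z\neq0$. As $s$ increases, $w_0$ runs positively along the boundary of the
half-plane $\Re\lambda>|z|^2/2$, and $\ol w_0=|z|^2-w_0$. By Cauchy's formula,
\[
\int_{\mathbb R}\frac{f(w_0)}{\ol w_0^{\,m+1}}\,ds
=\frac{2\pi(-1)^m}{m!}\,f^{(m)}(|z|^2),\qquad m\geq0,
\]
and likewise for $f'$. So $I_2=0$ says that
\begin{equation}\label{e:radial}
\int_{\mathbb C^n}\Bigl(n(n+1)\,\ol b\,f^{(n-1)}+\Delta P\,f^{(n)}
+Pf^{(n+1)}\Bigr)\,dz=0,
\end{equation}
where the derivatives of $f$ are evaluated at $|z|^2$. If a polynomial $Q$ is
homogeneous of degree $m$ in $\ol z$, then Euler's identity and an integration
by parts give
\[
m\int Qf^{(k+1)}dz=\sum_j\int Q_{\ol z_j}\,\pr_{z_j}\bigl(f^{(k)}(|z|^2)\bigr)dz
=-\int\Delta Q\,f^{(k)}dz.
\]
Applying this to $Q=P$ and to $Q=\Delta P$, we turn \eqref{e:radial} into
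\[
\Bigl(n(n+1)\,\ol b-\Delta^2P+\tfrac12\Delta^2P\Bigr)
\int_{\mathbb C^n}f^{(n-1)}(|z|^2)\,dz=0.
\]
In polar coordinates, the last integral equals
\[
\frac{\pi^n}{(n-1)!}\int_0^\infty t^{n-1}f^{(n-1)}(t)\,dt
=(-1)^{n-1}\pi^n\int_0^\infty f(t)\,dt\neq0.
\]
Since $P$ is real, we conclude that $2n(n+1)\,b=\Delta^2P$. The proposition now
follows from \eqref{e:R} and Lemma~\ref{l:zeta}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t:identity}]
The value of $a_0(p,p)$ was found before \eqref{e:zeta}. At $(p,p)$ we have
$\psi=0$, $T\psi=-i$ and, by \eqref{e:FG}, $TF=n!\,Ta_0-i(n-1)!\,a_1$.
Differentiating the definition of $\zeta$ twice, we get at this point
\[
T^2\zeta=T^2\psi-\frac{2\,T\psi\,TF}{(n+1)c_n}
=-i\,T^2\phi+\frac{4\pi^{n+1}}{n(n+1)}\,(a_1+in\,Ta_0).
\]
Together with Proposition~\ref{p:key}, this is \eqref{e:identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
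By equivalence of the phases, $\Pi\equiv\int_0^\infty e^{it\hat\phi}B\,dt$ for
some $B\in S^n_{\rm cl}$. Since $T\hat\phi=1$ on the diagonal, we can apply the
division theorem in coordinates that straighten $T$. It gives an open cover
$\{U_\nu\}$ of $D$ and smooth functions $e_\nu$ on $U_\nu\times U_\nu$ such that
$Te_\nu=0$ and $B_0-e_\nu$ is a smooth multiple of $\hat\phi$. After refining
the cover, take a locally finite partition of unity
$\chi_\nu\in\C^\infty_c(U_\nu)$, and take
$\tilde\chi_\nu\in\C^\infty_c(U_\nu)$ equal to $1$ near
$\operatorname{supp}\chi_\nu$. Put
\[
A_0(x,y):=\sum_\nu\tilde\chi_\nu(x)\,\chi_\nu(y)\,e_\nu(x,y).
\]
Near the diagonal, $TA_0=0$ and $B_0-A_0$ is a smooth multiple of $\hat\phi$. If
$T=-\pr/\pr x_{2n+1}$ on $D$, we take the $U_\nu$ to be coordinate boxes and let
$\tilde\chi_\nu$ be a cut-off function in $x_1,\dots,x_{2n}$ only. Then $A_0$ is
independent of $x_{2n+1}$ on all of $D\times D$.

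As $\hat\phi\neq0$ off the diagonal, $B_0-A_0=c\,\hat\phi$ with
$c\in\C^\infty(D\times D)$. The symbol
\[
A:=B-c\,\hat\phi\,t^n+in\,c\,t^{n-1}
\]
has leading coefficient $A_0$. It defines the same oscillatory integral as $B$,
because $e^{it\hat\phi}(A-B)=ic\,\pr_t(e^{it\hat\phi}t^n)$. Now apply
Theorem~\ref{t:identity} to $\hat\phi$ and $A$. Since $TA_0$ and $T^2\hat\phi$
vanish on the diagonal, we obtain $A_0(x,x)=\frac1{2\pi^{n+1}}$ and
$A_1(x,x)=\frac1{4\pi^{n+1}}\Rs(x)$.
\end{proof}

\begin{remark}\label{r:orbit}
Some condition on $D$ is needed to have $TA_0=0$ far from the diagonal. Suppose
that $D$ contains a closed orbit of $T$ through $p$ whose linearized return map
on $\ker\theta_p$ does not have the eigenvalue $1$. If $TA_0=0$ on $D\times D$,
then $d_xA_0(p,p)$ is invariant under this map, so it vanishes on
$\ker\theta_p$. Now let $\eta(x,y)$ be real with $\eta=T\eta=0$ on the diagonal.
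Replacing $\hat\phi$ by $e^\eta\hat\phi$ preserves the hypotheses of
Theorem~\ref{t:main}. By \eqref{e:FG}, it adds $(n+1)A_0\,d_x\eta$ to
$d_xA_0(p,p)$ on $\ker\theta_p$. So on such a patch, $TA_0=0$ cannot hold on all
of $D\times D$ for every admissible phase.
\end{remark}

\end{document}
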